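\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{The Extent of the Gas Phase in the Two-Periodic Aztec Diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chhita and Johansson proved that, along a diagonal of the gas region of the two-periodic Aztec diamond, the entries of the inverse Kasteleyn matrix converge to those of the full-plane gas phase, with an Airy correction at the liquid-gas boundary. Such results describe a bounded number of dominoes at a time. We compare the two measures in total variation on the whole gas region at once, cusps included. For a diamond of size $n$ they become indistinguishable once a boundary layer of width of order $n^{1/3}(\log n)^{2/3}$ is removed. We determine this layer exactly, and show that across the threshold the total variation distance follows a Gumbel law with an explicit constant. One coupling, obtained by superimposing the tiling on an independent gas configuration, is asymptotically optimal throughout the transition.
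\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

In the terminology of \cite{KOS}, a large random tiling of the two-periodic Aztec diamond has four solid corners, a liquid annulus and a central gas region. The gas region is bounded by four arcs, which meet in four cusps. Chhita and Johansson \cite{CJ} gave the first asymptotic analysis of the dominoes in this model. They proved that along a diagonal the entries of the inverse Kasteleyn matrix converge to those of the full-plane phases, with an exponentially small error in the gas region \cite[Theorem 2.6]{CJ}. Where the diagonal meets the liquid-gas boundary, they identified the next term as the extended Airy kernel \cite[Theorem 2.7]{CJ}. They also observed that, since every local pattern occurs in the gas, it is unclear how to say where the gas ends.

Total variation gives this question a meaning that does not depend on a choice of lattice paths. One asks for the largest region on which the tiling cannot be told apart from a sample of the full-plane gas by any test. In this paper we find that region, and the exact distance between the two measures when it is slightly enlarged or reduced.

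\subsection{Definition of the model}

The white vertices are the points of $\mathbb Z^2$ of the form (odd, even) and the black vertices are those of the form (even, odd). A black vertex $b$ and a white vertex $w$ form an edge $e=(b,w)$ if $w-b\in\{\pm e_1,\pm e_2\}$, where $e_1=(1,1)$ and $e_2=(-1,1)$. Each edge borders exactly one face whose center $(i,j)$ has odd coordinates. Its weight $\mathrm{wt}(e)$ is $a$ if $i+j\equiv2\bmod4$, and $1$ otherwise. The parameter $a\in(0,1)$ is arbitrary and fixed.

For $n\in4\mathbb N$, the \emph{two-periodic Aztec diamond} is the subgraph induced by $[-n,n]^2$. This is the graph of \cite{CJ} with its center moved to the origin. The measure $\mu_n$ gives each dimer covering a probability proportional to the product of its edge weights.

\subsection{The Kasteleyn approach and earlier work}

The analysis in \cite{CJ} rests on a double contour integral for the inverse Kasteleyn matrix, derived from \cite{CY}. Duits and Kuijlaars \cite{DK} found a second formula, and obtained the local limit throughout the gas region and Pearcey asymptotics at the cusps. Berggren and Borodin \cite{BB} proved local convergence away from the phase boundaries for generic doubly periodic weights, and Boutillier and de Tili\`ere \cite{BdT} gave a formula for arbitrary weights. Global height fluctuations are described in \cite{BN}.

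At the diagonal point of the liquid-gas boundary, Beffara, Chhita and Johansson extracted the Airy point process from averaged heights \cite{BCJ1}. For $a<1/3$ they also obtained it from lattice paths, using local couplings with the gas \cite{BCJ2}. Johansson and Mason \cite{JM} found uniform asymptotics for two-point correlations there. The closest work is that of Chhita, Dauvergne and Finn \cite{CDF}. They prove for all $a$ that the Temperleyan backbone paths near this point converge to the Airy line ensemble, and that the height function converges to an Airy surface plus independent gas noise.

These limit theorems at the boundary concern one window of size $n^{2/3}\times n^{1/3}$. Our question involves about $n^{1/3}$ windows, events of probability about $n^{-1/3}$ in each, and all of the order $n^2$ dominoes that they enclose.

\subsection{Informal description of the results}

We attach to each point $x$ of the gas region a \emph{depth} $I_n(x)$, the gap between two critical values of the saddle point function. In the scaling of \cite[Theorem 2.7]{CJ}, a point with Airy coordinate $z>0$ has depth about $\frac43z^{3/2}$. On the set of points of depth at least $t$, the total variation distance between the tiling and the gas turns out to be asymptotic to
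\[
1-\exp\big(-C_a(n/t)^{1/3}e^{-t}\big).
\]
The transition from $1$ to $0$ takes place at $t=\frac13\log(n/\log n)+O(1)$, that is, at $z\approx(\frac14\log n)^{2/3}$.

For the upper bound we superimpose the tiling on an independent gas configuration and exchange the two along all closed loops, as in the cluster swapping of \cite{She}. They then differ only along some open paths. A switching inequality, in the spirit of \cite{Kuo,ALW}, turns a \emph{lower} bound on the Airy correction into strong regularity of these paths. This allows us to detect every deep excursion of a path with one linear statistic of the dominoes. The statistic has a compound Poisson limit, and it also gives the matching lower bound. The constant $C_a$ arises as in Pickands' theory of high excursions \cite{Pic}.

\subsection{Organization}

Section~\ref{s:results} contains the background and the statements. In Section~\ref{s:asym} we prove Theorems~\ref{thm:main} and~\ref{thm:coupling} from five lemmas. The analytic lemmas and the contour integral formula are proved in Section~\ref{s:post}, and the combinatorial statements in Section~\ref{s:comb}.

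\section{Background and results}\label{s:results}

\subsection{Notation}

Positive constants $c,C$ may change from line to line and never depend on $n$. We write $f\asymp g$ if $cg\le f\le Cg$. A function on the plane is evaluated at an edge through its midpoint, and $\mathbf 1_e$ indicates that $e$ is a dimer.

For $j\in\{0,1\}$, the \emph{classes} $\mathtt W_j$ and $\mathtt B_j$ consist of the white and black vertices with $x_1+x_2\equiv2j+1\bmod4$. They are the orbits of the period lattice $\mathbb L=2e_1\mathbb Z+2e_2\mathbb Z$, whose fundamental domain has area $8$. For $b\in\mathtt B_j$ put
\[
K(b,b\pm e_1)=\pm\mathrm{wt}(b,b\pm e_1),\qquad K(b,b\pm e_2)=\pm(-1)^j\,\mathrm{wt}(b,b\pm e_2).
\]
The signs around each face multiply to $-1$, so the restriction $K_n$ of $K$ to the diamond is a Kasteleyn matrix. By \cite{Ken}, the dimers form a determinantal process with kernel $\mathcal L(e,e')=K(b,w)K_n^{-1}(w,b')$. Expanding $\log\det(1+(e^\alpha-1)\mathcal L)$ gives the cumulant formula (compare \cite{Sos})
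\begin{equation}\label{cum}
\cum_r\Big(\sum_e\alpha_e\mathbf 1_e\Big)=\sum_{j=1}^r\frac{(-1)^{j-1}}j\sum_{\substack{r_1+\dots+r_j=r\\ r_i\ge1}}\frac{r!}{r_1!\cdots r_j!}\operatorname{Tr}\big(\alpha^{r_1}\mathcal L\cdots\alpha^{r_j}\mathcal L\big).
\end{equation}
Joint cumulants follow by polarization.

\subsection{The gas phase and the spectral curve}

Let $k=(1-a^2)/(1+a^2)$ and $k'=2a/(1+a^2)$. Write $\zeta=\frac12(s_1,s_2)$ and $\mathsf a(z)=e^z-ae^{-z}$. On functions that are a multiple of $e^{\zeta\cdot x}$ on each class, $K$ acts as
\[
\hat K(\zeta)=\begin{pmatrix}\mathsf a(\zeta\cdot e_2)&-\mathsf a(-\zeta\cdot e_1)\\ \mathsf a(\zeta\cdot e_1)&\mathsf a(-\zeta\cdot e_2)\end{pmatrix},\qquad \det\hat K=2(1+a^2)(1-k'\cosh s_1\cosh s_2).
\]
For $x\in\mathtt W_i$ and $y\in\mathtt B_j$, let $G(x,y)$ be the average of $(\hat K^{-1})_{ij}e^{\zeta\cdot(x-y)}$ over $s_1,s_2\in[0,2\pi\ii]$. The \emph{gas phase} $\nu$ is the determinantal measure on coverings of the plane obtained by using $G$ in place of $K_n^{-1}$ \cite{KOS}. Up to gauge, $G$ is the matrix $\mathbb K^{-1}_{1,1}$ of \cite{CJ}.

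Consider the curve $\det\hat K=0$, with $(s_1,s_2)$ taken modulo $(\pi\ii,\pm\pi\ii)$. It is parametrized by $\theta$ in the torus $\Sigma=\mathbb C/(4\sK\mathbb Z+2\ii\sK'\mathbb Z)$ through the Jacobi functions of modulus $k$ and quarter periods $\sK,\sK'$:
\[
p=\tanh s_1=k\operatorname{sn}\theta,\qquad q=\tanh s_2=k\operatorname{cd}\theta .
\]
We have $(1-p^2)(1-q^2)=k'^2$, $p'=q(1-p^2)$ and $q'=-p(1-q^2)$. There are four \emph{punctures}: $P_\pm=\pm\sK+\ii\sK'$, where $\Re s_1=\pm\infty$, and $Q_+=\ii\sK'$, $Q_-=2\sK+\ii\sK'$, where $\Re s_2=\pm\infty$. Let $\cA=\{0\le\Im\theta\le\sK'\}$. On the \emph{oval} $\cO=\{\Im\theta=0\}$ we take $\zeta$ real, and there
\begin{equation}\label{curv}
\zeta'=\tfrac12(q,-p),\qquad-\zeta''\cdot(p,q)=2|\det(\zeta',\zeta'')|=\tfrac12(k^2-p^2q^2)>0 .
\end{equation}
So $\zeta(\cO)$ is a centrally symmetric curve of positive curvature. Set
\[
\|v\|=\max_{\cO}\zeta\cdot v,\qquad g(v)=(1+|v|)^{-1/2}e^{-\|v\|}.
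\]

For $x\in\mathtt W_i$ and $y\in\mathtt B_j$ define
\[
\Pi^0_\theta(x,y)=\frac{(\operatorname{adj}\hat K)_{ij}}{1+a^2},\qquad\Pi_\theta(x,y)=\Pi^0_\theta(x,y)\,e^{\zeta(\theta)\cdot(x-y)} .
\]
Each entry of $\Pi_\theta$ is a real combination of the functions $e^{\zeta\cdot(x-x')}$, with $x'$ a neighbor of $y$ in the class of $x$. It is meromorphic on $\Sigma$, with poles only at the punctures. The matrix $\Pi_\theta$ has rank one, and $K\Pi_\theta=0=\Pi_\theta K$. Differentiating $\det\hat K$ in $\zeta$ gives
\begin{equation}\label{flux}
\sum_{e\bmod\mathbb L}K(b,w)\Pi_\theta(w,b)\,(w-b)=-4(p,q).
\end{equation}

\subsection{Total variation in the gas region}

For $\xi\in(-1,1)^2$ let
\[
\Phi_\xi(\theta)=\tfrac12\log\cosh s_1+\zeta\cdot\xi,\qquad 2\Phi'_\xi=pq+\xi_1q-\xi_2p .
\]
After a change of variables, $2\Phi_\xi$ is the saddle point function of \cite{CJ}. Its real part is $+\infty$ at $P_\pm$ and $-\infty$ at $Q_\pm$. The derivative has four simple poles and hence four zeros. As in \cite{DK}, the \emph{gas region} $\cG$ is the set of $\xi$ for which these zeros are distinct and lie on $\cO$. They are then alternately local maxima and local minima of $\Phi_\xi|_\cO$. Let $\theta^+$ be the lower of the two maxima and $\theta^-$ the higher of the two minima, and put
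\[
I(\xi)=\Phi_\xi(\theta^+)-\Phi_\xi(\theta^-),\qquad I_n(x)=nI(x/n).
\]
The function $I$ is continuous and positive on $\cG$, and tends to $0$ at $\partial\cG$.

Let $D_t$ be the set of vertices $x\in n\cG$ with $I_n(x)\ge t$. Let $d_n(t)$ be the total variation distance between the laws, under $\mu_n$ and under $\nu$, of the set of all dimers that cover a vertex of $D_t$. Finally, set
\begin{equation}\label{phi}
\varphi=-\frac{k'^2\,pq\,(3k^2+p^2q^2)}{2(k^2-p^2q^2)},\qquad C_a=\frac1{2\pi}\int_0^{4\sK}\Big|\frac{\varphi(\theta)}{12}\Big|^{1/3}d\theta,\qquad\Lambda=C_a\Big(\frac nt\Big)^{1/3}e^{-t}.
\end{equation}

\begin{thm}\label{thm:main}
Fix $a\in(0,1)$ and $A\ge1$. As $n\to\infty$, uniformly for $1\le t\le A\log n$,
\[
d_n(t)=(1+o(1))\,(1-e^{-\Lambda}).
\]
In particular, for every real $z$,
\[
\lim_{n\to\infty}d_n\Big(\frac13\log\frac n{\log n}+z\Big)=1-\exp\big(-3^{1/3}C_a\,e^{-z}\big).
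\]
\end{thm}

\subsection{An optimal coupling}

Let $\omega\sim\mu_n$ and $\omega'\sim\nu$ be independent. The components of $\omega\cup\omega'$ that meet the diamond are doubled edges, loops, and \emph{open paths}, whose two ends lie just outside the diamond. We orient the open paths so that dimers of $\omega$ are traversed from white to black. Let $\omega''$ agree with $\omega$ on the loops and with $\omega'$ elsewhere. Inside the diamond, $\omega$ and $\omega''$ differ exactly along the open paths.

\begin{thm}\label{thm:coupling}
The configuration $\omega''$ has law $\nu$. Uniformly for $1\le t\le A\log n$,
\[
\mathbb P(\text{some open path meets }D_t)=(1+o(1))\,d_n(t).
\]
\end{thm}

In particular, the greatest depth reached by the open paths, minus $\frac13\log(n/\log n)$, converges to a Gumbel law.

\subsection{Double contour integral formula}

We need a version of the formulas in \cite{CJ,DK,BdT} whose contours can be moved freely on $\Sigma$. Fix a white vertex $x$ and a black vertex $y$. The flow that sends $\Pi_\theta(x,b)K(b,w)\Pi_{\theta'}(w,y)$ from $b$ to $w$ is divergence free. Let $F_v$ be its flux, from left to right, across a dual path from the face $0$ to the face $v\in\mathbb L$. Computing $F_{v+v'}$ in two ways shows that
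\[
\Omega(\theta,\theta')=\frac{F_v}{e^{(\zeta(\theta')-\zeta(\theta))\cdot v}-1}
\]
does not depend on $v$.

Take two disjoint simple arcs that run through the interior of $\cA$ from points of $\cO$, called \emph{feet}, to $Q_+$ and $Q_-$. Together with their complex conjugates they form a contour $\gamma$, which cuts $\Sigma$ into regions $U_-\ni P_-$ and $U_+\ni P_+$. Orient $\gamma$ as $\partial U_-$. Form $\gamma'$ in the same way from arcs that end at $P_\pm$. In $\cA$, orient $\gamma'$ towards $P_-$ and away from $P_+$. For $\theta\in\cA$ let
\[
G_\theta=G-\frac1\pi\Im\int_\cO^\theta\Pi_\vartheta\,d\vartheta .
\]
The path in $\cA$ and its starting point do not matter, because $\Pi$ is real on $\cO$.

\begin{prop}\label{prop:formula}
Suppose that in $\cA$ the contours meet only at interior points $\vartheta_1,\dots,\vartheta_r$, and transversally. Then for $x,y$ in the diamond
\begin{equation}\label{formula}
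K_n^{-1}(x,y)=\eps G(x,y)+\sum_{i=1}^r\eps_iG_{\vartheta_i}(x,y)+\frac1{(2\pi\ii)^2}\int_{\gamma'}\!\int_\gamma\Omega(\theta,\theta')\Big(\frac{\cosh s_1(\theta)}{\cosh s_1(\theta')}\Big)^{n/2}d\theta\,d\theta' .
\end{equation}
Here $\eps_i=\pm1$, $\eps\in\{0,\pm1\}$ and $\eps+\sum\eps_i=1$. Moreover $\eps=0$ unless the feet of $\gamma$ and $\gamma'$ interlace.
\end{prop}

\subsection{Open problems}

For $t\gg\log n$, Theorem~\ref{thm:main} shows only that $d_n(t)$ decays faster than any power of $n$. We have not determined its precise asymptotics there. The extension to other periodic weights is also left open. Our bound on monomer correlations uses a point symmetry that general weights lack.

\section{Asymptotic Computations}\label{s:asym}

It is enough to prove the two asymptotic formulas along any sequence $t=t_n$ for which $\Lambda$ converges in $[0,\infty]$. Both quantities to be estimated decrease with $t$, so the case of an infinite limit follows from that of finite limits. We therefore assume that $\Lambda$ has a finite limit, possibly $0$. Put
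\[
L=\log n,\qquad\kappa=\frac{e^{-t}}{12\pi t}.
\]
Then $L/4\le t\le AL$ and $e^{-t}\le C(L/n)^{1/3}$.

\subsection{Definitions and basic formulas}

When $I(\xi)$ is small, the points $\theta^\pm$ are close. Let $m$ be their midpoint, $\Delta=\theta^+-\theta^-$ and $\delta=|\Delta|$. We also regard these as functions of $x=n\xi$. Let $\Gamma=\{x\in n\cG:I_n(x)=t\}$. For $x_0\in\Gamma$, with parameters $m,\Delta,\delta$, define the linear forms
\[
\tau(v)=\tfrac12\delta^2\,\zeta''(m)\cdot v,\qquad X(v)=\Delta\,\zeta'(m)\cdot v .
\]
Applied to $v=x-x_0$, they give local coordinates $(\tau,X)$. The \emph{box} $\mathcal Q_M=\{|\tau|,|X|\le M\}$ has length $\asymp\delta^{-2}$ and width $\asymp\delta^{-1}$. Below, $E$ denotes any fixed compact subset of $\cO\setminus\sK\mathbb Z$. The four excluded points correspond to the cusps.

\begin{lemma}\label{lem:geom}
\begin{enumerate}
\item We have $I=\frac1{12}|\varphi(m)|\delta^3(1+O(\delta^2))$. On $\Gamma$, $c(L/n)^{1/3}\le\delta\le C(L/n)^{1/4}$.
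\item There is a set of \emph{base points} on $\Gamma$ whose boxes $\mathcal Q_{1/2}$ cover $\Gamma$ and whose parameters $m$ are $c\kappa/\Lambda$-separated.
\item For $m\in E$, the pair $(m,\delta^2)$ is a smooth coordinate system on $\overline\cG$ near $\partial\cG$. For $x$ in a box $\mathcal Q_M$ with $m\in E$ we have $I_n(x)=t+X+o(1)$ and $\delta(x)=(1+o(1))\delta$. Along $\Gamma$ in such a box, $|d\tau|=(1+o(1))\,6t\,|dm|/\delta$.
\end{enumerate}
\end{lemma}

For a vector field $\ba$ of bounded support, define the linear statistic
\[
Y[\ba]=\sum_{e=(b,w)}\ba(e)\cdot(b-w)\,\big(\mathbf 1_e-\nu(e)\big).
\]
With our orientation, $Y[\ba](\omega)-Y[\ba](\omega'')$ is the discrete line integral of $\ba$ along the open paths.

\subsection{Results required for the analysis}

\begin{lemma}\label{lem:gas}
We have $|G(x,y)|\le Cg(x-y)$. Also, $\operatorname{Var}_\nu Y[\ba]\le CN\operatorname{Lip}(\ba)^2$, where $N$ is the number of faces within distance $2$ of the support of $\ba$.
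\end{lemma}

Write $B=K_n^{-1}-G$. Let $\rho_\tau(X)=\mathbf 1_{\tau>0}(4\pi\tau)^{-1/2}e^{-X^2/4\tau}$.

\begin{lemma}\label{lem:local}
Fix $M$. The following holds uniformly for $x_0\in\Gamma$ and for $x,y\in\mathcal Q_M$ with coordinates $(\tau,X)$ and $(\tau',X')$. If $|\tau-\tau'|\ge\delta^{1/10}$, then
\begin{equation}\label{Gloc}
e^{-\zeta(m)\cdot(x-y)}G(x,y)=\delta\,\Pi^0_m(x,y)\,\rho_{\tau-\tau'}(X-X')+O(\delta^{3/2}).
\end{equation}
There is a complex measure $\varpi$ on $\mathbb C^2$, independent of $x,y$, with $\int e^{M'(|u|^2+|u'|^2)}|d\varpi|=O(\kappa)$ for each fixed $M'$, such that for all $x,y\in\mathcal Q_M$
\begin{equation}\label{Bloc}
e^{-\zeta(m)\cdot(x-y)}B(x,y)=-\delta\,\Pi^0_m(x,y)\int e^{uX+u^2\tau-u'X'-u'^2\tau'}d\varpi(u,u')+O(\delta^{3/2}\kappa).
\end{equation}
The integral has modulus at least $c\kappa$. If $m\in E$, it equals $(1+o(1))\,\kappa\,e^{-(X+X')/2+(\tau-\tau')/4}$.
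\end{lemma}

The next lemma treats all pairs of points in the \emph{band} $\mathcal B=\{x:m(x)\in E,\ |I_n(x)-t|\le2\}$. On the band $\delta\asymp(L/n)^{1/3}$ and $\Lambda\asymp e^{-t}/\delta$. A disc of radius $R\ge1$ contains $O(R/\delta)$ vertices of $\mathcal B$.

\begin{lemma}\label{lem:global}
On $\mathcal B\times\mathcal B$ we can write $K_n^{-1}=G^\flat+R$, where each entry of $G^\flat$ is $0$ or the entry of $G$, as follows. There is a function $V$ with bounded increments along edges such that, with $v=x-y$,
\begin{align*}
e^{V(y)-V(x)}|G^\flat(x,y)|&\le C(1+|v|)^{-1/2}e^{-c\delta^2|v|},\\
e^{V(y)-V(x)}|R(x,y)|&\le C\delta e^{-t}\times
\begin{cases}1/t&\text{if }|v|\le\delta^{-2}\sqrt L,\\ n^{-1/10}&\text{if }|v|\ge n^{9/10},\\ 1&\text{otherwise.}\end{cases}
\end{align*}
Moreover $G^\flat(x,y)=G(x,y)$ if $|v|\le\delta^{-2}\sqrt L$.
\end{lemma}

\begin{lemma}\label{lem:switch}
Let a white vertex $x$ and a black vertex $y$ of the diamond be at distance more than $10$ from each other and from its boundary. For any $i,j\in\{0,1\}$,
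\[
\mathbb P(\text{an open path visits $y$ and later $x$})\le\frac{C\,g(x-y)}{\min|K_n^{-1}(x',y')|},
\]
where the minimum is over $x'\in\mathtt W_i$ and $y'\in\mathtt B_j$ with $|x'-x|\le3$ and $|y'-y|\le3$.
\end{lemma}

\subsection{Local and global statistics}

A \emph{test function} at a base point is a function $f=F^4$ of $(\tau,X)$, where $F\ge0$ is supported in $\mathcal Q_5$ and has Lipschitz constant at most $L^C$. Put $Y(f)=Y[f\nabla\tau]$.

Let $\psi$ on $\cO$ and $\chi$ on $\mathbb R$ be fixed fourth powers of smooth nonnegative functions. We assume that $\psi$ is supported in the interior of some $E$, and that $\chi$ is positive exactly on an interval $(X_0,1)$ with $|X_0|<1$. Put
\[
\cY=Y\big[\psi(m)\,\chi(I_n-t)\,\tfrac12\delta^2\zeta''(m)\big],
\]
where $m$ and $\delta$ now vary with the point.

In both cases the vector field is $O(\delta^2L^C)$ and has Lipschitz constant $O(\delta^3L^C)$. Its support contains $O(\delta^{-3})$ edges in the first case and $O(n/\delta)$ in the second. Under $\nu$ these statistics are centered, and their joint cumulants satisfy
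\begin{equation}\label{noise}
\cum_r^\nu=O(n^{-r/5}).
\end{equation}
For $r=2$ this is Lemma~\ref{lem:gas}. For $r\ge3$ it follows by taking absolute values in \eqref{cum}, since $G$ decays exponentially.

Under $\mu_n$ we insert \eqref{Gloc} and \eqref{Bloc} in \eqref{cum}. Since $\Pi_m$ has rank one, its entries around a cycle can be regrouped so that each edge carries the factor $K(b,w)\Pi_m(w,b)$. By \eqref{curv} and \eqref{flux},
\begin{equation}\label{vertex}
\delta\sum_{e\bmod\mathbb L}\tau(b-w)K(b,w)\Pi_m(w,b)=-\delta^3(k^2-p^2q^2)=-8\,|\det(\nabla\tau,\nabla X)| .
\end{equation}
The right side is minus the area of a fundamental domain in the coordinates $(\tau,X)$. So each summation over an edge becomes a Riemann sum for $-\int f\,(\cdots)\,d\tau\,dX$.

\subsection{Moments in one box}

Let $\mathbf W$ be the measure on paths $(W_\tau)_{|\tau|\le5}$ with transition density $\rho$ and with Lebesgue measure as initial distribution. Write $J(f)=\int f(\tau,W_\tau)\,d\tau$.

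\begin{prop}\label{prop:local}
Let $P$ be a fixed polynomial in two variables whose monomials all have degree at least $5A+5$. Let $f_1,f_2$ be test functions at one base point such that $0\le P(J(f_1),J(f_2))\le1$ for every path. Then
\[
\mathbb E_{\mu_n}P\big(Y(f_1),Y(f_2)\big)\le C\kappa\Big(\mathbf W\big(P(J(f_1),J(f_2))\ne0\big)^{1/2}+n^{-c}\Big).
\]
\end{prop}

\begin{proof}
Consider the joint cumulant of $Y(f_1),\dots,Y(f_r)$, with repetitions allowed, and expand $K_n^{-1}=G+B$ in \eqref{cum}. After removal of the factor $e^{\zeta(m)\cdot(x-y)}$, we have $B=O(\delta\kappa)$ and $G=O((1+|x-y|)^{-1/2})$. Thus the absolute row sums of $\delta^2B$ and $\delta^2G$ in the box are $O(\kappa)$ and $O(1)$. The entries of $\delta^2G$ with $|\tau-\tau'|<\delta^{1/10}$ contribute $O(\delta^{1/20})$ to a row sum.

The terms without $B$ add up to the cumulant under $\nu$. Terms with at least two factors $B$ are $O(\kappa^2L^C)$. Terms with one factor $B$ and $j<r$ are $O(\kappa\delta^2L^C)$. By Lemma~\ref{lem:local} and \eqref{vertex}, the remaining terms equal, up to $O(\kappa n^{-c})$, the sum over all orderings of $f_1,\dots,f_r$ of
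\begin{equation}\label{chain}
\int d\varpi\int e^{uX_1+u^2\tau_1}\prod_{i<r}\rho_{\tau_{i+1}-\tau_i}(X_{i+1}-X_i)\;e^{-u'X_r-u'^2\tau_r}\prod_{i\le r}f_i(\tau_i,X_i)\,d\tau_i\,dX_i .
\end{equation}
The signs $(-1)^{r-1}$ from \eqref{cum}, $(-1)^r$ from \eqref{vertex} and $-1$ from \eqref{Bloc} have canceled. The two exponentials solve the forward and backward heat equations, so the sum of \eqref{chain} over orderings is
\[
\int d\varpi\int e^{uW_{-5}-5u^2-u'W_5-5u'^2}\prod_iJ(f_i)\,d\mathbf W .
\]
A moment of order $r$ is a sum of products of cumulants. By \eqref{noise}, it is given by the same expression up to $O(\kappa n^{-c}+n^{-r/5})$. This error is $O(\kappa n^{-c})$ when $r\ge5A+5$.

Now sum over the monomials of $P$. Only paths that enter $[-5,5]$ contribute, and on this set the exponential has $L^2(\mathbf W)$ norm at most $Ce^{C(|u|^2+|u'|^2)}$. The Cauchy--Schwarz inequality and the bound on $|d\varpi|$ finish the proof.
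\end{proof}

\subsection{The whole boundary}

\begin{prop}\label{prop:global}
Let $\beta=e^{-X_0}\int_{\{\psi>0\}}|\varphi|^{1/3}\big/\int_\cO|\varphi|^{1/3}$ and assume $\beta>0$. For $\eps>0$ outside a countable set, the limit of $\mu_n(\cY>\eps)/(1-e^{-\beta\Lambda})$ exists, and it tends to $1$ as $\eps\to0$.
\end{prop}

\begin{proof}
Expand $K_n^{-1}=G^\flat+R$ in \eqref{cum}. The terms without $R$ give the cumulant under $\nu$ up to an error smaller than any power of $n$, because $G$ decays exponentially. In the gauge of Lemma~\ref{lem:global}, the absolute row sums of $\delta^2G^\flat$ are $O(1)$, and those of $\delta^2R$ are $O(\delta^2e^{-t}n^{9/10})=O(n^{-c})$.

In a term that contains $R$, bound one factor $R$ by its supremum and the other factors by their row sums. This gives at most $C(n/\delta)\delta^3e^{-t}\le CL\Lambda$. We gain a power of $n$ if there is a second factor $R$, or if $j<r$. We gain $e^{-c\sqrt L}$ if some factor $G^\flat$ spans more than $\delta^{-2}\sqrt L/(2r)$. In the terms that remain, $R$ has the extra factor $1/t$. Those in which some $G^\flat$ spans more than $M\delta^{-2}$ therefore contribute $O(e^{-cM}\Lambda)$.

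All other cycles lie in a single box, where Lemmas~\ref{lem:geom}(3) and~\ref{lem:local} apply. They give $r!$ times \eqref{chain}, with $\varpi$ replaced by the mass $\kappa$ at $(-\frac12,\frac12)$ and with $f_i=\psi(m)\chi(X)$. Now $\rho_\tau(X)e^{-X/2-\tau/4}$ is the transition density of the diffusion $Z$ with generator $\partial^2-\partial$. Let
\[
T=\int_0^\infty\chi(Z_\tau)\,d\tau,\qquad h_r(X)=\mathbb E[T^r\mid Z_0=X].
\]
Letting $n\to\infty$ and then $M\to\infty$, we obtain
\[
\cum_r(\cY)=\int_\Gamma\kappa\,\psi(m)^r\,|d\tau|\cdot r\int e^{-X}\chi(X)h_{r-1}(X)\,dX+o(\Lambda)+O(n^{-r/5}).
\]
The function $h_r$ solves $(e^{-X}h_r')'=-re^{-X}\chi h_{r-1}$. It is a multiple of $e^X$ on $(-\infty,X_0]$ and constant on $[1,\infty)$. Integrating the equation shows that the second factor equals $e^{-X_0}h_r(X_0)$. By Lemma~\ref{lem:geom},
\[
\kappa\,|d\tau|\sim\frac{e^{-t}}{2\pi\delta}\,|dm|\sim\frac{e^{-t}}{2\pi}\Big(\frac{n|\varphi(m)|}{12t}\Big)^{1/3}|dm| .
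\]
Hence
\[
\cum_r(\cY)=\Lambda\int y^r\,d\mathsf N(y)+o(\Lambda)+O(n^{-r/5}).
\]
Here $\mathsf N$ is $\beta$ times the law of $\psi(m)T$, where $Z_0=X_0$ and $m$ is independent with density proportional to $|\varphi|^{1/3}\mathbf 1_{\psi>0}$. This variable is almost surely positive and has an exponential moment.

If $\lim\Lambda>0$, then $\cY$ converges to the compound Poisson law with L\'evy measure $(\lim\Lambda)\mathsf N$, and the claim follows. If $\Lambda\to0$, fix an even $r_0\ge5A+5$. For $r\ge r_0$ we get $\mathbb E\,\cY^r/\Lambda\to\int y^rd\mathsf N$. So $\Lambda^{-1}y^{r_0}\mu_n(\cY\in dy)$ converges weakly to $y^{r_0}d\mathsf N$. Therefore $\mu_n(\cY>\eps)/\Lambda\to\mathsf N(\eps,\infty)$ unless $\eps$ is an atom.
\end{proof}

\subsection{Detecting the open paths}

At a base point, let $\angle(v)$ be the angle between $v$ and $-(p,q)(m)$. By \eqref{curv}, this direction has $X=0$ and $\tau>0$, and
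\[
e^{-\zeta(m)\cdot v}g(v)\le e^{-c|v|\angle(v)^2}.
\]
Let $x,y\in\mathcal Q_6$ and $v=x-y$, and suppose that the right side is at most $n^{-2A-10}$. Choose the classes for which $|\Pi^0_m|$ is largest. For $x',y'$ of these classes near $x,y$, the entry of $G$ is negligible compared with that of $B$, and Lemma~\ref{lem:local} gives $e^{-\zeta(m)\cdot v}|K_n^{-1}(x',y')|\ge c\delta\kappa$. By Lemma~\ref{lem:switch}, an open path visits $y$ and later $x$ with probability $O(n^{-A-9})$.

We take a union bound and use \eqref{noise} with Markov's inequality. This gives an event $\mathcal R$ of probability $1-o(\Lambda)$ on which the following holds.
\begin{itemize}
\item If an open path visits two vertices in the box $\mathcal Q_6$ of a base point, their displacement $v$ satisfies $|v|\angle(v)^2\le CL$. Consequently
\begin{equation}\label{reg}
X(v)^2\le CL\delta^2|v|,\qquad\text{and}\qquad\tau(v)\asymp\delta^2|v|\ \text{ if }|v|\ge L^2 .
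\end{equation}
\item Each of the $O(n)$ statistics used below has modulus at most $1/L$ on $\omega''$.
\end{itemize}

Cut the open paths into \emph{pieces}, each ending when it first reaches distance $L^2$ from its starting point. A piece has $O(L^4)$ steps. Let $S[\ba]=\sum\ba(z)\cdot v$, summed over pieces with starting point $z$ and displacement $v$. For our two kinds of fields, all terms are nonnegative on $\mathcal R$, by \eqref{reg}.

Each field has the form $F^4\mathbf n$, where $|\mathbf n|\asymp\delta^2$, and where $F$ and $\delta^{-2}\mathbf n$ vary by $O(\delta L^C)$ on a piece. Since $\delta F^3\le\delta^{1/10}F^4+\delta^{37/10}$, the line integral over a piece is $(1+o(1))\,\ba(z)\cdot v+O(\delta^5)$. At most $CL\delta^{-4}$ pieces meet the support. Thus, on $\mathcal R$,
\begin{equation}\label{YS}
Y[\ba](\omega)=(1+o(1))\,S[\ba]+o(1).
\end{equation}

The factor $L$ in \eqref{reg} is removed by chaining. Fix fourth powers $\chi_1,\chi_2$ of smooth nonnegative functions. Let $\chi_1$ have support in $[-1,1]$ and integral $1$, and let $\mathbf 1_{[-2,2]}\le\chi_2\le\mathbf 1_{[-3,3]}$. Put $\ell_j=256^{-j}$ and $w_j=4^{-j}$. For $z\in\mathcal Q_1$, let $(\tau_j,X_j)$ be the point of $\ell_j\mathbb Z\times w_j\mathbb Z$ nearest to $z$, and set
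\[
f^z_j(\tau,X)=\frac1{\ell_j}\chi_1\Big(\frac{\tau-\tau_j}{\ell_j}\Big)\chi_2\Big(\frac{X-X_j}{w_j}\Big).
\]
We use these for $0\le j\le j_1$, where $j_1$ is the least integer with $16^{j_1}\ge L^2$. They are test functions, and $0\le J(f_j^z)\le1$.

\begin{prop}\label{prop:chain}
Fix $j_0\ge0$ and let $n$ be large. For each base point there is an event of probability at most $C2^{-j_0}\kappa$ outside of which the following holds on $\mathcal R$: if an open path visits $z\in\mathcal Q_1$, then $Y(f^z_{j_0})(\omega)\ge\frac12$. Moreover, the probability that $\mathcal R$ occurs and an open path meets $\mathcal Q_1$ is at most $C\kappa$.
\end{prop}

\begin{proof}
Follow the path from $z$ in both directions. By \eqref{reg}, $\tau$ increases along its pieces, and $|X-X(z)|\le C(L\ell_{j_1})^{1/2}\le w_{j_1}$ as long as $|\tau-\tau(z)|\le2\ell_{j_1}$. The path ends outside the diamond, so it traverses this whole interval of $\tau$. Its contribution to $S[f^z_{j_1}\nabla\tau]$ is a Riemann sum for $\int\chi_1=1$. All other contributions are nonnegative, so $Y(f^z_{j_1})\ge\frac12$ by \eqref{YS}.

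If $Y(f^z_{j_0})<\frac12$, then $Y(f^z_{j+1})\ge\frac12>Y(f^z_j)$ for some $j_0\le j<j_1$. We bound the probability of this by Markov's inequality and Proposition~\ref{prop:local}, with $P(y_1,y_2)=y_1^{r_0}(1-y_2)^2$ and $r_0\ge5A+5$ even. If $J(f^z_{j+1})\ne0$ and $J(f^z_j)\ne1$, then $W$ enters $[-5,5]$ and moves by at least $w_j/2$ within a given time interval of length $4\ell_j$. The probability is therefore at most $C\kappa(e^{-c16^j}+n^{-c})$. There are $O(1024^j)$ distinct pairs $(f^z_{j+1},f^z_j)$, and summing over $j$ proves the first claim.

For the second claim take $j_0=0$. There are boundedly many functions $f_0^z$, and $\mu_n(Y(f_0^z)\ge\frac12)\le C\kappa$ by Proposition~\ref{prop:local} with $P=y_1^{r_0}$.
\end{proof}

\subsection{Conclusion of the proofs of Theorems~\ref{thm:main} and~\ref{thm:coupling}}

Let $\mathcal H$ be the event that an open path meets $D_t$. We show in Section~\ref{s:comb} that $\omega''\sim\nu$, so $d_n(t)\le\mathbb P(\mathcal H)$. Note that $\Lambda\asymp1-e^{-\Lambda}$. Fix a small $\eta>0$, and choose $\psi$ equal to $1$ at distance at least $\eta/2$ from $\sK\mathbb Z$.

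For the lower bound take $X_0=\eta$. Then $\cY$ depends only on the dimers that cover $D_t$, and $\nu(\cY>\eps)=o(\Lambda)$ by \eqref{noise}. We apply Proposition~\ref{prop:global} to
\[
d_n(t)\ge\mu_n(\cY>\eps)-\nu(\cY>\eps),
\]
and let $\eps\to0$ and then $\eta\to0$. This gives $\liminf d_n(t)/(1-e^{-\Lambda})\ge1$.

For the upper bound take $X_0=-\eta$, and choose $j_0$ with $2^{-j_0}\le\eta/10$. On $\mathcal H$, an open path visits a vertex $z$ within distance $2$ of $\Gamma$, and $z$ lies in the box $\mathcal Q_1$ of a base point. There are $O(\Lambda/\kappa)$ base points, and $O(\eta\Lambda/\kappa)$ of them have $m$ within $\eta$ of $\sK\mathbb Z$. By Proposition~\ref{prop:chain}, outside an event of probability $O(\eta\Lambda)$, the event $\mathcal R$ occurs, the base point is not one of the latter, and $Y(f^z_{j_0})\ge\frac12$.

On the support of $f^z_{j_0}$ we then have $|I_n-t|\le\eta/2$ and $\psi=1$. There $\psi\chi$ is at least a constant multiple of $f^z_{j_0}$. Apply \eqref{YS} to both fields and compare the two sums $S$ term by term. This shows that $\cY(\omega)>\eps$ for some $\eps=\eps(\eta)>0$. By Proposition~\ref{prop:global},
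\[
\mathbb P(\mathcal H)\le(1+o(1))\big(1-\exp(-e^\eta\Lambda)\big)+C\eta\Lambda ,
\]
with $C$ independent of $\eta$. Letting $\eta\to0$ gives $\limsup\mathbb P(\mathcal H)/(1-e^{-\Lambda})\le1$. Both theorems follow. \qed

\section{Postponed proofs}\label{s:post}

\subsection{The gas kernel}

Let $v=x-y$ and suppose that $v_1>0$. In the definition of $G$ we may move $\Re s_2$ to any $\sigma$ with $k'\cosh\sigma<1$. Take the residue in $e^{s_1}$ inside the unit circle. On the curve we have $\partial_{s_1}\det\hat K=-2(1+a^2)p$ and $ds_2=-p\,d\theta$, and the resulting cycle is covered twice. So
\begin{equation}\label{single}
G(x,y)=\frac1{2\pi\ii}\oint_{\Re s_2=\sigma,\ \Re s_1<0}\Pi_\theta(x,y)\,d\theta=\frac1\pi\Im\int_\cO^{P_-}\Pi_\theta(x,y)\,d\theta ,
\end{equation}
where the cycle crosses $\cO$ upwards. The last expression is the case $\sigma=0$; note that $\Pi_\theta(x,y)$ is regular at $P_-$. For $v_1<0$ the same holds with $\Re s_1>0$ and $P_+$.

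Let $\theta_v$ be the minimum point of $\zeta\cdot v$ on $\cO$. If $v_1\ge|v_2|$, take $\sigma=s_2(\theta_v)$, which stays in a compact part of the allowed range. On the cycle,
\[
\cosh\Re s_1\ge|\cosh s_1|=\frac1{k'}\big(\cosh^2\sigma-\sin^2\Im s_2\big)^{-1/2}.
\]
Hence $\Re\zeta\cdot v\le-\|v\|-c|v|\sin^2\Im s_2$, and Laplace's method gives
\begin{equation}\label{OZ}
G(x,y)=e^{-\|v\|}\bigg(\frac{\Pi^0_{\theta_v}(x,y)}{\sqrt{2\pi\,\zeta''(\theta_v)\cdot v}}+O(|v|^{-1})\bigg).
\end{equation}
The other directions are treated in the same way, with the residue taken in $e^{s_2}$ if $|v_2|>|v_1|$. This proves the first claim of Lemma~\ref{lem:gas}.

At a point of $\Gamma$, Taylor's formula reads
\begin{equation}\label{taylor}
\big(\zeta(m+\Delta u)-\zeta(m)\big)\cdot v=uX(v)+u^2\tau(v)+O(\delta^3|u|^3|v|).
\end{equation}
For $\tau(v)\ge\delta^{1/10}$ we minimize in $u$ and insert the result in \eqref{OZ}, which gives \eqref{Gloc}. For $\tau(v)\le-\delta^{1/10}$, the left side of \eqref{Gloc} is $O(e^{-c|v|})$.

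\subsection{Proof of Proposition~\ref{prop:formula}}

As in \cite{BdT}, we verify the formula directly. Distinct points of $\Sigma$ give distinct characters of $\mathbb L$, so $\Omega$ is holomorphic away from the punctures and the diagonal. At $\theta'=\theta$ the flow equals $\Pi_\theta(x,y)K(b,w)\Pi_\theta(w,b)$, which is periodic. By \eqref{flux}, its flux is
\[
F_v=\tfrac18\det\big(-4(p,q),v\big)\,\Pi_\theta(x,y)=(\zeta'\cdot v)\,\Pi_\theta(x,y).
\]
Thus $\Omega-\Pi_\theta(x,y)/(\theta'-\theta)$ is regular on the diagonal.

At the punctures we choose $v$ so that the denominator of $\Omega$ tends to $-1$. A shortest dual path to $(\pm4,0)$ crosses only edges with $\pm b_1\ge0$ and $\pm w_1\ge1$. A shortest dual path to $(0,\pm4)$ crosses only edges with $\pm b_2\ge1$. It follows that
\[
\Omega=\begin{cases}O(e^{(1\pm x_1)|\Re s_1(\theta)|/2})&\text{as }\theta\to P_\pm,\quad\text{using }v=(\pm4,0),\\
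O(e^{\pm x_2|\Re s_2(\theta)|/2})&\text{as }\theta\to Q_\pm,\quad\text{using }v=(0,\pm4),\\
O(e^{\mp y_1|\Re s_1(\theta')|/2})&\text{as }\theta'\to P_\pm,\quad\text{using }v=(\mp4,0).\end{cases}
\]
Also $|\cosh s_1|\asymp e^{|\Re s_1|}$ at $P_\pm$ and $|\cosh s_1|\asymp e^{-|\Re s_2|}$ at $Q_\pm$. So for $|x_2|\le n$ and $|y_1|\le n$, the integrand in \eqref{formula} is regular where the contours pass through punctures. For $x_1=\pm(n+1)$ it is also regular at $\theta=P_\mp$. In that case its only pole in $\theta\in U_\mp$ is $\theta=\theta'$, and the double integral, with its prefactor, equals
\begin{equation}\label{res}
\mp\frac1{2\pi\ii}\int_{\gamma'\cap U_\mp}\Pi_{\theta'}(x,y)\,d\theta'.
\end{equation}

Consider the parts in $\cA$ of the chains $\gamma'\cap U_-$ and $-(\gamma'\cap U_+)$. With $\cO$ collapsed to a point, their boundaries are $P_\mp-\sum\eps_i\vartheta_i-\eps\,\cO$, with the same coefficients in both cases. These coefficients add up to $1$. If the feet do not interlace, both feet of $\gamma'$ lie in the same region, and $\eps=0$. By \eqref{single}, the expression \eqref{res} equals $-\eps G-\sum\eps_iG_{\vartheta_i}$.

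The right side of \eqref{formula} therefore vanishes when $x_1=\pm(n+1)$ and $|x_2|\le n$. These are the white vertices outside the diamond that are adjacent to it. Since $KG$ is the identity and $K\Pi_\theta=0$, applying $K$ to the right side gives the identity at every black vertex of the diamond. Hence its restriction is $K_n^{-1}$. \qed

\subsection{Proof of Lemma~\ref{lem:geom}}

At a point of $\overline\cG$, the function $\Phi'=\Phi'_\xi$ has four zeros $\theta_j$ on $\cO$, counted with multiplicity. It must then have four poles, so $\overline\cG\subset(-1,1)^2$. Since $\Phi|_\cO$ has a maximum and a minimum, at least two zeros have odd order. On $\partial\cG$ the multiplicities are therefore $(2,1,1)$ or $(3,1)$. By compactness, $|\Phi'(\theta)|\asymp\prod_j|\theta-\theta_j|$ on $\cO$.

Suppose that $I$ is small, and let $\Theta$ be the distance from $m$ to the nearer of the other two zeros. The fourth zero is at distance at least $c$ from these three. Integrate the product between consecutive zeros. Since $I$ is the smallest of the four integrals, all gaps between zeros are at least $c\delta$, and $I\asymp\Theta\delta^3$. With $\lambda=I/\delta^2$ we also get
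\begin{equation}\label{gaps}
|\Phi''(\theta^\pm)|\asymp\lambda,\qquad|\Phi''(\theta_j)|\ge c\lambda,\qquad|\Phi(\theta_j)-\Phi(\theta_i)|\ge c\lambda\big(|\theta_i-m|^2+|\theta_j-m|^2\big)
\end{equation}
for all consecutive zeros $\theta_i,\theta_j$. The bounds on $\delta$ follow from $c\delta\le\Theta\le C$.

The equations $\Phi'_\xi(m\pm\delta/2)=0$ are linear in $\xi$. By \eqref{curv}, their mean and their divided difference determine $\xi=\xi(m,\delta)$ as an analytic function of $(m,\delta^2)$. At $\delta=0$, differentiating $2\Phi'/(pq)=1+\xi_1/p-\xi_2/q$ twice gives
\[
\xi(m,0)=\frac{\big(-p^3(1-q^2),\ q^3(1-p^2)\big)}{k^2-p^2q^2},\qquad\Phi'''(m)=\varphi(m).
\]
The function $12\delta^{-3}\big(\Phi(m-\delta/2)-\Phi(m+\delta/2)\big)$ is analytic in $(m,\delta^2)$ and equals $\varphi(m)$ at $\delta=0$. It vanishes for $m\in\sK\mathbb Z$, because $\Phi_{\xi(m,\delta)}$ is then even about $m$. These points are the only zeros of $\varphi$ on $\cO$, and they are simple. So the function is $\varphi(m)$ times an analytic factor $1+O(\delta^2)$. This proves (1), and shows that $\Theta\asymp\operatorname{dist}(m,\sK\mathbb Z)$.

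On $\Gamma$, the equation $nI=t$ thus determines $\delta$ as a function of $m$, with derivative $O(\delta/\Theta)=O(1)$. Choose a maximal $c_1\kappa/\Lambda$-separated set among the values of $m$ on $\Gamma$. Note that $\kappa/\Lambda\le C\delta/t$. Every $n\tilde\xi\in\Gamma$ then has its two critical points $\tilde\theta^\pm$ within $Cc_1\delta/t$ of those of a base point $n\xi$. With $v=n(\tilde\xi-\xi)$,
\[
\zeta'(\tilde\theta^\pm)\cdot v=-n\Phi'_\xi(\tilde\theta^\pm)=O(c_1/\delta).
\]
The two vectors $\zeta'(\tilde\theta^\pm)$ make an angle $\asymp\delta$. Hence $|\tau(v)|+|X(v)|\le Cc_1$, and (2) follows for small $c_1$.

At $\delta=0$ we have $\zeta'\cdot\partial_m\xi=0$, $\zeta''\cdot\partial_m\xi=-\varphi$ and $\zeta'\cdot\partial\xi/\partial(\delta^2)=-\varphi/8$. This gives the coordinate system in (3), and $|d\tau|\sim\frac12\delta^2n|\varphi|\,|dm|\sim6t\,|dm|/\delta$. It also shows that $\theta^\pm$ vary by $O(\delta/L)$ in a box. Since $\nabla I_n=\zeta(\theta^+)-\zeta(\theta^-)$, we get $I_n=t+X+o(1)$. \qed

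\subsection{Contours of descent and ascent}

\begin{lemma}\label{lem:contours}
For $\xi\in\cG$ with $I$ small, there are contours $\gamma,\gamma'$ of bounded length and at mutual distance at least $c\delta$, whose feet are the minima and the maxima of $\Phi|_\cO$, respectively. Within distance $c$ of the feet they consist of rays. On the component with foot $\theta_j$,
\[
\mp\big(\Re\Phi(\theta)-\Phi(\theta_j)\big)\ge c\lambda|\theta-\theta_j|^2,
\]
with the upper sign on $\gamma$ and the lower sign on $\gamma'$.
\end{lemma}

\begin{proof}
By compactness it suffices to treat $\xi$ near a fixed $\xi_0\in\partial\cG$. From a zero that stays simple at $\xi_0$ we leave $\cO$ vertically. In the cluster of two or three zeros, we leave the rightmost at angle $\pi/3$, the leftmost at angle $2\pi/3$, and the middle one, if there is one, vertically.

Near the cluster write $\Phi'=U\prod(\theta-\theta_j)$, with the product over the cluster. The factor $U$ is nearly constant and real on $\cO$; say that it is positive there. Let $\ell$ be the arclength from a foot. On the rightmost ray, $d\Phi/d\ell$ is $Ue^{2\pi\ii/3}\ell$ times one or two factors. Each has argument in $[0,\pi/3]$ and increasing modulus. So $d\Re\Phi/d\ell\le-c\ell|\Phi''(\theta_j)|$. The leftmost ray is symmetric. On a middle ray with neighboring gaps $g_1,g_2$, we have $d\Phi/d\ell=U\ell(g_1+\ii\ell)(g_2-\ii\ell)$. Its real part is at least $c\ell g_1g_2$, because $\Im U=O(\ell)$ and the gaps are small. With \eqref{gaps}, this proves the estimate near the feet.

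For $\xi_0$ itself, the four rays alternately descend and ascend, and the descending ones start at values no higher than the ascending ones. A descending ray enters a component of the set where $\Re\Phi_{\xi_0}$ is below its value at the foot. By the minimum principle, this component contains $Q_+$ or $Q_-$. Continue the ray inside it to that puncture. By reflection and a small perturbation, we can make the arc simple and interior to $\cA$. Continue the ascending rays to $P_\pm$ in the same way.

Ascending and descending arcs can meet only at a common foot, by the values of $\Re\Phi_{\xi_0}$. If the two descending arcs met away from $\cO$, even at a puncture, they would separate an ascending ray from both $P_+$ and $P_-$. So they do not meet, and the same holds for the ascending arcs.

For $\xi$ near $\xi_0$, keep these arcs outside small fixed discs around the feet. Inside the discs use the rays from the points $\theta_j(\xi)$, joined to the arcs along the circles. The rays diverge, which gives the distance bound.
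\end{proof}

\subsection{Proof of Lemma~\ref{lem:local}}

We have already proved \eqref{Gloc}. Take the contours of Lemma~\ref{lem:contours} for $\xi=x_0/n$. They are disjoint, so $B$ is the last term in \eqref{formula}. After multiplication by $e^{-\zeta(m)\cdot(x-y)}$, the integrand is
\[
\Omega^0(\theta,\theta')\exp\Big(n\Phi(\theta)-n\Phi(\theta')+(\zeta(\theta)-\zeta(m))\cdot(x-x_0)-(\zeta(\theta')-\zeta(m))\cdot(y-x_0)\Big).
\]
Here $\Omega^0$ depends on $x,y$ only through their classes, and $(\theta'-\theta)\Omega^0$ is holomorphic at $(m,m)$ with value $\Pi^0_m(x,y)$. Put $\theta=m+\Delta u$ and $\theta'=m+\Delta u'$. On the components with feet $u_i$ and $u_j$, Lemma~\ref{lem:contours} and \eqref{gaps} give
\begin{equation}\label{decay}
n\Re\big(\Phi(\theta')-\Phi(\theta)\big)\ge\max\Big\{t+ct\big(|u-u_i|^2+|u'-u_j|^2\big),\ ct\big(|u|^2+|u'|^2\big)\Big\}.
\end{equation}
The rest of the exponent is $O(1+|u|^2+|u'|^2)$ away from the punctures. At a puncture, $e^{\pm n\Phi}$ vanishes to order at least $cn$, which absorbs the other factors because $|x-x_0|,|y-x_0|=o(n)$. So the region $|u|+|u'|>L$ contributes $O(e^{-L^2})$. On its complement, \eqref{taylor} gives \eqref{Bloc} with
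\[
d\varpi=\frac{e^{n\Phi(\theta)-n\Phi(\theta')}}{4\pi^2\delta\,(\theta'-\theta)}\,d\theta\,d\theta'.
\]
The bound on $|d\varpi|$ follows from \eqref{decay} and $|\theta-\theta'|\ge c\delta$. The part where $|u|+|u'|$ exceeds a large constant is in fact $O(e^{-2t})$.

In the remaining part, Laplace's method applies on the scale $t^{-1/2}$ in $u$ and $u'$. A minimum $\theta_i$ and a maximum $\theta_j$ contribute, up to a factor $1+o(1)$, the value of the integrand at the real point $(u_i,u_j)$ times
\[
\frac{e^{n\Phi(\theta_i)-n\Phi(\theta_j)}}{2\pi n\delta\,|\theta_j-\theta_i|\,|\Phi''(\theta_i)\Phi''(\theta_j)|^{1/2}} .
\]
The sign is positive, because the two contours cross $\cO$ in the same direction exactly when $\theta_j<\theta_i$. So there is no cancellation, even at a cusp, where two pairs can contribute. The pair $(\theta^-,\theta^+)$ sits at $(-\frac12,\frac12)$ and has mass $\asymp\kappa$. For $m\in E$ it is the only pair. In that case $n\delta^2|\Phi''(\theta^\pm)|\sim6t$, so its mass is $(1+o(1))\kappa$. \qed

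\subsection{Proof of Lemma~\ref{lem:global}}

Write $\Phi_x$, $m_x$, $\delta_x$ and $\theta_x^\pm$ for the data of $x/n$, and set $V(x)=n\Phi_x(m_x)$. By Lemma~\ref{lem:geom}, $\nabla V$ is bounded and $n\Phi_x(\theta^\pm_x)=V(x)\pm t/2+O(1)$. All kernels in this proof are multiplied by $e^{V(y)-V(x)}$. We apply \eqref{formula} with $\gamma$ chosen for $x$ and $\gamma'$ chosen for $y$, so that the integrand is $\Omega^0e^{n\Phi_x(\theta)-n\Phi_y(\theta')}$. Note also that
\begin{equation}\label{diff}
\zeta(\theta)\cdot v=n\Phi_x(\theta)-n\Phi_y(\theta).
\end{equation}
By compactness we may assume that $(m_x,m_y)$ is close to a fixed point $(m_1,m_2)\in E^2$.

\emph{Case 1: $m_1\ne m_2$.} Put $G^\flat=0$. The feet near the global minimum of $\Phi_x$ and the global maximum of $\Phi_y$ contribute exponentially little, and may be moved slightly. We can thus take $\gamma$ fixed outside a small disc around $m_1$, and $\gamma'$ fixed outside a small disc around $m_2$, with each contour avoiding the other disc and with transversal crossings. By Lemma~\ref{lem:contours} the double integral is $O(e^{-t}/(n\delta))=O(\delta^2e^{-t})$.

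At a crossing point $\vartheta$ we have $|G_\vartheta(x,y)|\le C|e^{\zeta(\vartheta)\cdot v}|$. To see this, let $v_1>0$, so that $G_\vartheta=\frac1\pi\Im\int_\vartheta^{P_-}\Pi$. The spectral curve is a Harnack curve \cite{KOS}, so $\Re(s_1,s_2)$ maps $\cA$ minus the punctures homeomorphically onto the amoeba. Integrate along the preimage of the horizontal half-line that goes left from the image of $\vartheta$. This half-line can leave the amoeba only through the image of $\cO$, or through that of one of the two outer arcs ending at $P_-$. We complete the path along these curves, where $\Pi\,d\theta$ is real and contributes nothing. On the rest of the path $|\Pi|\le C|e^{\zeta(\vartheta)\cdot v}|$. The case $v_1<0$ is symmetric. By \eqref{diff}, the terms $G_\vartheta$ are therefore $O(e^{-cn})$.

The term $\eps G$ occurs only if the feet interlace. One arc of $\cO$ between the feet of $\gamma$ has $\Phi_{\xi(m_1,0)}$ below its value at $m_1$. One arc between the feet of $\gamma'$ has $\Phi_{\xi(m_2,0)}$ above its value at $m_2$. If the feet interlace, these arcs overlap. Using $|G|\le Ce^{\zeta(\theta)\cdot v}$ and \eqref{diff} at a common point shows that this term is also $O(e^{-cn})$.

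\emph{Case 2: $m_1=m_2$.} Suppose that $\varphi(m_1)>0$, so that $\theta^+<\theta^-$; the other sign is symmetric. Let $d=m_x-m_y$. Then $cn|d|\le|v|\le Cn|d|+C/\delta$. Construct both contours from $\xi_0=\xi(m_1,0)$. They are disjoint if $\theta_y^+<\theta_x^-$. Otherwise they cross at one point $\vartheta\in\cA$, on the rays from these two feet. The case of equal feet follows by continuity.

On the rays, the integrand is $O\big(e^{-t-cn\delta(\ell^2+\ell'^2)}/|\theta-\theta'|\big)$, where $\ell,\ell'$ are the distances to the feet. The rays make a fixed angle, so the double integral is $O(e^{-t}(n\delta)^{-1/2})=O(\delta e^{-t})$. If $|v|\le\delta^{-2}\sqrt L$, then $d=o(\delta)$, the contours are $c\delta$ apart, and the bound improves to $O(e^{-t}/(n\delta^2))=O(\delta e^{-t}/t)$. If $|v|\ge n^{9/10}$, it improves to $O(e^{-t}/(n\delta|d|))$, which suffices.

Suppose that the contours cross, and put $G^\flat=0$. Then $d\le-c\delta$, so $|v|\ge\delta^{-2}$, $\zeta''(m_1)\cdot v\ge c|v|$, and $\theta_v$ is close to $m_1$. To compute $G_\vartheta$, integrate vertically from $\vartheta$ up to a small fixed height, and then join the cycle in \eqref{single} through $\theta_v$. On the vertical segment, $\Re\zeta\cdot v$ decreases at a rate of at least $c|v|\Im\theta$. The rest of the path is smaller by a factor $e^{-c|v|}$. So $|G_\vartheta|\le C|v|^{-1/2}|e^{\zeta(\vartheta)\cdot v}|$. By \eqref{diff}, in our gauge this is at most
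\[
C\delta\exp\big(-t-cn\delta|\vartheta-\theta_x^-|^2\big),
\]
which obeys the bounds claimed for $R$.

Suppose finally that the contours are disjoint, and put $G^\flat=G$. Let $\Psi_x(w)=n\Phi_x(m_x+w)-V(x)$. For $|w|\le C\delta$,
\[
\Psi_x(w)=n\varphi(m_x)\big(w^3/6-\delta_x^2w/8\big)+O(1).
\]
Since $n\varphi(m_x)\delta_x^3=12t+O(1)$, it follows that $\Psi_y(w)=\Psi_x(w)+O(1+L|d|)$. By Lemma~\ref{lem:gas} and \eqref{diff} at $\theta=m_y+w$, the entry of $G$ is, in our gauge, at most
\[
C(1+|v|)^{-1/2}\exp\big(\Psi_x(w-d)-\Psi_x(w)+CL|d|\big).
\]
If $d\ge0$, take $w=-\delta_x$, to the left of which $\Psi_x'\ge cn\delta^2$. If $d<0$, then disjointness gives $|d|\le(1+o(1))\delta_x$, and we take $w=d/2$. In both cases the exponent is at most $C-cn\delta^2|d|\le C-c\delta^2|v|$. \qed

\section{Combinatorial Boundary}\label{s:comb}

\subsection{Finite boxes and the coupling}

Take the faces with four edges of weight $1$ whose centers lie in a large square with sides parallel to $e_1$ and $e_2$. Their vertices induce a rectangular subgraph $\mathsf G$. Its Kasteleyn matrix is $K_1+aK_2$, where $K_1$ and $K_2$ hold the signs of the edges of weight $1$ and $a$. The matrix $K_1/\sqrt2$ is a direct sum of $2\times2$ orthogonal blocks, and $K_2/\sqrt2$ is a submatrix of such a sum. The Neumann series for $(K_1+aK_2)^{-1}$ therefore converges at rate $a$. The inverse decays exponentially, uniformly in $\mathsf G$, and converges to $G$ as the square grows. So the dimer measure on $\mathsf G$ converges to $\nu$, wherever the square is centered.

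Let $\mathsf G$ contain the diamond, and sample $\omega'$ on $\mathsf G$. Exchanging $\omega$ and $\omega'$ along all loops is an involution that preserves the product of their weights. Hence $\omega''$ has the law of $\omega'$. The construction depends only on dimers that touch the diamond, so this passes to the limit, and $\omega''\sim\nu$.

\subsection{Height function}

Let $H$ be the centered height function on $\mathsf G$. It vanishes on the outer face and changes by $\pm(\mathbf 1_e-\mathbb E\mathbf 1_e)$ across $e$, according to the side on which the white vertex lies. Given faces $f,f'$, compute $H(f)$ and $H(f')$ along dual paths that follow the line through $f$ and $f'$ outwards in opposite directions. Each covariance of two distinct edges is a bounded multiple of a product of two entries of the inverse Kasteleyn matrix. Dominated convergence and $|G|\le Cg$ give
\begin{equation}\label{cov}
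\limsup_{\mathsf G}\,|\Cov(H(f),H(f'))|\le C\,g(f-f')^2 .
\end{equation}
By summation by parts, $Y[\ba]$ minus its mean is the sum over faces of $\pm H(f)$ times the circulation of $\ba$ around $f$. Each circulation is $O(\operatorname{Lip}(\ba))$. So \eqref{cov} proves the second claim of Lemma~\ref{lem:gas}.

\subsection{Monomers and the proof of Lemma~\ref{lem:switch}}

For a finite subgraph with partition function $Z$, let $Z(x,y)$ be the partition function after deleting a white vertex $x$ and a black vertex $y$. Put $M(x,y)=Z(x,y)/Z$. If $e=(y^*,x)$ and $e'=(y,x^*)$ are disjoint edges, then
\begin{equation}\label{kuo}
a^2M(x,y)M(x^*,y^*)\le\mathbb P(e\text{ and }e'\text{ lie on one loop of two independent coverings})\le1 .
\end{equation}
This is the superposition argument of \cite{Kuo}. The union of coverings counted by $Z(x,y)$ and $Z(x^*,y^*)$ contains two paths. By parity, each joins an end of $e$ to an end of $e'$, so adding $e$ and $e'$ closes them into one loop. A resulting configuration with $j$ other loops arises $2^j$ times in this way, and $2^{j+1}$ times in $Z^2$. This proves \eqref{kuo}.

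We first deduce that, for suitably centered boxes,
\begin{equation}\label{monomer}
\limsup_{\mathsf G}M_{\mathsf G}(x,y)\le C\,g(x-y).
\end{equation}
There is a face with center $o$ such that $2o-x-y\in\{\pm e_1,\pm e_2\}$. The point reflection in $o$ preserves colors and weights. It maps $x$ to a neighbor $x^*$ of $y$, and $y$ to a neighbor $y^*$ of $x$. Center $\mathsf G$ at $o$, so that $M_{\mathsf G}(x^*,y^*)=M_{\mathsf G}(x,y)$. A loop through $e$ and $e'$ surrounds a face $f$ adjacent to $e$ and a face $f'$ adjacent to $e'$. Given the loops, the difference of the two height functions jumps across them by independent fair signs; compare \cite{KOS}. Hence the expected number of loops around both $f$ and $f'$ is $2\Cov(H(f),H(f'))$. Now \eqref{kuo} and \eqref{cov} give \eqref{monomer}.

Sample $\omega'$ on such a box, and suppose that an open path visits $y$ and later $x$. Let $\hat x$ be the vertex after $y$ and $\hat y$ the vertex before $x$. The edges $(y,\hat x)$ and $(\hat y,x)$ belong to $\omega'$. Delete them, and exchange $\omega$ and $\omega'$ along the segment from $\hat x$ to $\hat y$. This produces a covering of the diamond without $\hat x,\hat y$ and a covering of $\mathsf G$ without $x,y$. The total weight has not decreased. For given $\hat x,\hat y$ the map is injective, since the segment is the component of $\hat x$ in the new superposition. Writing $M_n$ for the monomer function of the diamond, the probability is therefore at most
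\[
M_{\mathsf G}(x,y)\sum_{\hat x,\hat y}M_n(\hat x,\hat y),
\]
where the sum has $16$ terms. For each term choose a neighbor $x'\in\mathtt W_i$ of $\hat y$ and a neighbor $y'\in\mathtt B_j$ of $\hat x$. By \eqref{kuo} in the diamond and Cramer's rule,
\[
M_n(\hat x,\hat y)\le\frac{a^{-2}}{M_n(x',y')}\le\frac{a^{-2}}{|K_n^{-1}(x',y')|}.
\]
Letting $\mathsf G$ grow and using \eqref{monomer} proves Lemma~\ref{lem:switch}. \qed

\end{document}
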